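\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{On the topology of maximal monotone operators in non-reflexive
Banach spaces and the arcwise connectedness of the numerical range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By Minty's theorem, the graph of a maximal monotone operator in a Hilbert
space is homeomorphic to the space. In an arbitrary Banach space, we prove
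that the graph of a maximal monotone operator of type NI is an absolute
retract, and that it is homeomorphic to the space exactly when the two have
the same density. This settles two connectedness problems in all Banach
spaces of real dimension at least two: the spatial numerical range of an
operator is arcwise connected, and so is the set of norm-one support
functionals of a bounded closed convex set.
\end{abstract}

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space with dual $X^*$, and $S_X$,
$S_{X^*}$ are the unit spheres. On $E=X\times X^*$ we consider
\[
 \norm{(x,x^*)}=\sqrt{\norm{x}^2+\norm{x^*}^2},\qquad
 \pi(x,x^*)=\inner{x}{x^*}.
\]
Topological terms refer to the norm topologies unless another one is named.
For a metric space $M$, $\dens M$ is the least infinite cardinal $\kappa$
such that $M$ has a dense subset with at most $\kappa$ elements.

An operator $T:X\tos X^*$ is identified with its graph $T\subset E$. The
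projections of $T$ on $X$ and $X^*$ are its domain $D(T)$ and its range
$R(T)$. We call $T$ \emph{monotone} when $\pi(z-w)\geq0$ for all $z,w\in T$,
and \emph{maximal monotone} when, in addition, no larger subset of $E$ is
monotone. The \emph{duality mapping} is $J=J_0$, where
\[
 J_\eps(x)=\Big\{x^*\in X^*\;\Big|\;
 \tfrac12\norm{x}^2+\tfrac12\norm{x^*}^2\leq\inner{x}{x^*}+\eps\Big\},
 \qquad \eps\geq0,
\]
is the enlargement due to Gossez~\cite{Gos}.

The \emph{spatial numerical range} of a continuous map $A:S_X\to X$, for
instance of a bounded linear operator, is
\[
 V(A)=\{\inner{Ax}{x^*}\;|\;(x,x^*)\in\Pi(X)\},
\]
where
\[
 \Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}\;|\;\inner{x}{x^*}=1\}.
\]
The same definitions apply in complex spaces, which are the main case of
interest. There, outside Hilbert spaces, $V(A)$ may be non-convex even for
linear $A$. Bonsall, Cain and Schneider~\cite{BCS} proved in 1968 that it is
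connected, except in real dimension one, by showing that $\Pi(X)$ is
connected in the norm$\times$weak$^*$ topology. That argument produces no
paths. Whether $V(A)$ is always \emph{arcwise} connected is an old question
of the theory developed in the monographs of Bonsall and Duncan~\cite{BD}.

A related problem concerns the set $\Sigma(C)$ of those $x^*\in S_{X^*}$
which attain their supremum on a closed convex set $C\subset X$.
Connectedness of support points and functionals was studied by
Phelps~\cite{Phe}, Luna~\cite{Luna}, and De Bernardi and
Vesel\'y~\cite{DBV}. The closest results we know are in~\cite{Ves,DB}.
Vesel\'y~\cite{Ves} proved that the domain of the subdifferential
$\partial f$ of a proper lower semicontinuous convex function is pathwise
connected. He obtained the corresponding results for $R(\partial f)$ and
$\Sigma(C)$ when $X$ has an equivalent Fr\'echet smooth norm. De
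Bernardi~\cite{DB} proved that, in infinite dimension, the support points of
a bounded $C$ form a contractible set. Under additional hypotheses he
obtained similar results for $\Sigma(C)$ and for the domain, graph and range
of $\partial f$. To our knowledge, arcwise connectedness of $V(A)$, of
$\Sigma(C)$ and of $R(\partial f)$ has remained open in general Banach
spaces.

All these sets are built from graphs of maximal monotone operators. In a
Hilbert space, Minty's map $(x,x^*)\mapsto x+x^*$ is a homeomorphism of such
a graph onto the space~\cite{Min}. In a suitably renormed \emph{reflexive}
space, Rockafellar's surjectivity theorem~\cite{Roc} allows one to use
$(x,x^*)\mapsto J(x)+x^*$ instead. Without reflexivity $J$ is not onto, and
this parametrization is lost. Marques Alves and Svaiter~\cite{MS} found a
substitute for surjectivity: for the operators of type NI, which include all
subdifferentials, every translate of $T$ becomes onto after adding $J_\eps$.

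We shall show that their approximate solutions can be chosen continuously,
and deduce the following in every Banach space.
\begin{enumerate}
\item If $T$ is maximal monotone of type NI, then $T$, $D(T)$ and $R(T)$ are
absolute retracts. Moreover, $T$ is homeomorphic to $X$ if and only if
$\dens T=\dens X$ (Theorems~\ref{th:ar} and~\ref{th:homeo}).
\item In real dimension at least two, $\Pi(X)$ is arcwise connected in the
norm$\times$norm topology, and hence every $V(A)$ is arcwise connected
(Corollary~\ref{cr:nr}).
\item If $\emptyset\neq C\neq X$, then $\Sigma(C)$ is arcwise connected
unless $C$ is a hyperplane or a slab between two parallel hyperplanes
(Theorem~\ref{th:sf}).
\end{enumerate}

\section{Basic definitions and known results}
\label{sec:basic}

We collect here what is needed from monotone operator theory and from
topology. For $z=(x,x^*)$ and $w=(y,y^*)$ put
$[z,w]=\inner{x}{y^*}+\inner{y}{x^*}$. This is a symmetric bilinear form,
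$\pi(z)=\frac12[z,z]$, and $|[z,w]|\leq\norm z\norm w$.

The \emph{Fitzpatrick function} of a maximal monotone operator $T$, and the
associated gap, are
\[
 \varphi_T(z)=\sup_{a\in T}\big([z,a]-\pi(a)\big),\qquad
 g(z)=\varphi_T(z)-\pi(z)=\sup_{a\in T}\big(-\pi(z-a)\big).
\]

\begin{theorem}[\mbox{\cite{Fitz}}]
\label{th:fitz}
If $T$ is maximal monotone, then $\varphi_T$ is convex and lower
semicontinuous, $g\geq0$, and $T=\{z\in E\;|\;g(z)=0\}$.
\end{theorem}

The next class was introduced by Simons~\cite{Sim96}. It coincides with
Gossez's type (D), see~\cite{MS10}.

\begin{definition}
A maximal monotone operator $T$ is of \emph{type NI} when
$\inf_{(y,y^*)\in T}\inner{x^*-y^*}{x^{**}-y}\leq0$ for every
$(x^*,x^{**})\in X^*\times X^{**}$.
\end{definition}

The subdifferential of a proper lower semicontinuous convex function is
maximal monotone of type NI~\cite{Roc2,Gos}. In particular this holds for
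the normal cone operator of a non-empty closed convex set $C$,
\[
 N_C=\{(x,x^*)\in C\times X^*\;|\;\inner{x}{x^*}=\sigma_C(x^*)\},\qquad
 \sigma_C(x^*)=\sup_{y\in C}\inner{y}{x^*}.
\]
If $x\in C$ and $(y,y^*)\in N_C$, then $\inner{x-y}{y^*}\leq0$. Hence the
gap of $N_C$ satisfies
\begin{equation}
\label{eq:gapC}
 g(x,x^*)\leq\sigma_C(x^*)-\inner{x}{x^*},\qquad x\in C,\ x^*\in X^*.
\end{equation}

Our starting point is the surjectivity theorem of Marques Alves and Svaiter.

\begin{theorem}[\mbox{\cite[Theorem 3.6, Corollary 3.7]{MS}}]
\label{th:ms}
For a closed monotone operator $T:X\tos X^*$, the following are equivalent:
\begin{enumerate}
\item $T$ is maximal monotone of type NI;
\item $R(T(\cdot+x_0)+J_\eps)=X^*$ for all $\eps>0$, $x_0\in X$;
\item $R(T(\cdot+x_0)+\mu J_\eps)=X^*$ for all $\eps,\mu>0$, $x_0\in X$.
\end{enumerate}
\end{theorem}

For $\mu>0$ define
\[
 r_\mu(x,x^*)=\frac\mu2\norm{x}^2+\frac1{2\mu}\norm{x^*}^2+\inner{x}{x^*}
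 \geq0,\qquad r=r_1.
\]
Then $-x^*\in\mu J_\eps(x)$ if and only if $r_\mu(x,x^*)\leq\mu\eps$. So
item~3 says that
\begin{equation}
\label{eq:qd}
 \inf_{a\in T}r_\mu(a-z)=0,\qquad\forall z\in E,\ \mu>0.
\end{equation}
For $\mu=1$, Simons calls this property quasidensity~\cite{Sim18}. We also
take from~\cite{MS} the functional by which~\eqref{eq:qd} is proved there:
for fixed $z=(x,x^*)$,
\begin{equation}
\label{eq:cvx}
 g(w)+r_\mu(w-z)=\varphi_T(w)-[w,z]+\pi(z)
 +\frac\mu2\norm{y-x}^2+\frac1{2\mu}\norm{y^*-x^*}^2
\end{equation}
is a \emph{convex} function of $w=(y,y^*)$, although neither term on the
left need be convex. Finally, from $\pi(u)-\pi(v)=\frac12[u-v,u+v]$ we get
\begin{equation}
\label{eq:lip}
 |r(u)-r(v)|\leq\norm{u-v}\,(\norm u+\norm v),\qquad u,v\in E.
\end{equation}

A metrizable space is an \emph{absolute retract} (AR) if it is a retract of
every metrizable space containing it as a closed subset. It is an
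\emph{absolute neighborhood retract} (ANR) if it is always a retract of some
neighborhood. A set $A\subset M$ is \emph{homotopy dense} in $M$ if there is
a continuous $H:M\times[0,1]\to M$ with $H(\cdot,0)$ the identity and
$H(M\times(0,1])\subset A$. We use these standard facts, see~\cite{Sak}.
\begin{itemize}
\item Convex subsets of normed spaces, and unit spheres of
infinite-dimensional normed spaces, are ARs.
\item Retracts and finite products of ARs (ANRs) are ARs (ANRs). Open
subsets of ANRs are ANRs.
\item The ARs are the contractible ANRs. Every ANR is locally pathwise
connected. A pathwise connected metric space is arcwise connected.
\item A homotopy dense subset of an ANR is an ANR, and the inclusion is a
homotopy equivalence.
\end{itemize}
Partitions of unity are always continuous and locally finite.

Given an open cover $\mathcal U$ of $M$, two maps into $M$ are
\emph{$\mathcal U$-close} if at each point their values lie in a common
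member of $\mathcal U$. A family of subsets of $M$ is \emph{discrete} if
every point of $M$ has a neighborhood meeting at most one member. We need
Toru\'nczyk's characterization of Hilbert spaces, in the form used
in~\cite{BZ}.

\begin{theorem}[\mbox{\cite{Tor}}]
\label{th:tor}
A completely metrizable AR $M$ with $\dens M=\kappa$ is homeomorphic to
$\ell_2(\kappa)$ if the following hold for every open cover $\mathcal U$
of~$M$:
\begin{enumerate}
\item for every $n$ and all continuous $f_\gamma:[0,1]^n\to M$,
$\gamma<\kappa$, there are continuous maps $\tilde f_\gamma:[0,1]^n\to M$,
$\mathcal U$-close to $f_\gamma$, whose images form a discrete family;
\item there are continuous maps $f_n:M\to M$, $n\geq1$, $\mathcal U$-close
to the identity, whose images form a locally finite family.
\end{enumerate}
Moreover, every infinite-dimensional Banach space of density $\kappa$ is
homeomorphic to $\ell_2(\kappa)$.
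\end{theorem}

\section{Retractions and maximal monotonicity in non-reflexive Banach spaces}
\label{sec:main}

Write
\[
 d(z)=\dist(z,T),\qquad
 |(x,x^*)|_\mu=\max\big\{\sqrt\mu\,\norm x,\ \norm{x^*}/\sqrt\mu\big\}.
\]
Three elementary estimates come first. Inequalities of this kind are
familiar, see~\cite{BS,MS08,Sim18}.

\begin{proposition}
\label{pr:est}
Let $T$ be maximal monotone, $z,w\in E$ and $\mu,s,\eps>0$.
\begin{enumerate}
\item $-\pi(w-z)\leq\big(\sqrt{g(z)}+\sqrt{g(w)}\big)^2$.
\item If $g(w)+r_\mu(w-z)\leq s^2$, then $|w-z|_\mu\leq\sqrt{g(z)}+4s$.
\item If $g(w)+r(w-z)\leq\eps$, then
$\norm{w-z}\leq(1+\sqrt2)\,d(z)+\sqrt{2\eps}$.
\end{enumerate}
\end{proposition}

\begin{proof}
In items 1 and 2 we may assume that $g(z)$ and $g(w)$ are finite. As
$\varphi_T$ is convex and $\pi$ is a quadratic form, for $0<t<1$ we have
\[
 0\leq g(tz+(1-t)w)\leq tg(z)+(1-t)g(w)+t(1-t)\pi(w-z).
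\]
Thus $-\pi(w-z)\leq g(z)/(1-t)+g(w)/t$, and the infimum over $t$ gives
item~1.

For item 2, write $w-z=(v,v^*)$, $a=\sqrt\mu\norm v$ and
$b=\norm{v^*}/\sqrt\mu$. Since $\frac12(a-b)^2\leq r_\mu(w-z)\leq s^2$, we
have $|a-b|\leq2s$. Also $g(w)\leq s^2$, so by item~1
\[
 \min\{a,b\}^2\leq\frac{a^2+b^2}2=r_\mu(w-z)-\pi(w-z)
 \leq s^2+\big(\sqrt{g(z)}+s\big)^2\leq\big(\sqrt{g(z)}+2s\big)^2.
\]
Therefore $\max\{a,b\}\leq\sqrt{g(z)}+4s$.

For item 3, note that every $a\in T$ satisfies
\[
 -g(w)\leq\pi(w-a)\leq\pi(w-z)+\norm{w-z}\norm{z-a}+\tfrac12\norm{z-a}^2.
\]
Taking the infimum over $a$, we obtain
\[
 \tfrac12\norm{w-z}^2=r(w-z)-\pi(w-z)
 \leq\eps+\norm{w-z}\,d(z)+\tfrac12d(z)^2.
\]
This reads $(\norm{w-z}-d(z))^2\leq2d(z)^2+2\eps$, which implies item~3.
\end{proof}

The convexity of~\eqref{eq:cvx} lets us average the approximate solutions
given by Theorem~\ref{th:ms}. The averages may leave $T$, but their gap
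stays small.

\begin{lemma}
\label{lm:sel}
Let $T$ be maximal monotone of type NI and $P$ a metrizable space. Let
$z:P\to E$ and $\mu,\eps:P\to(0,\infty)$ be continuous. There is a
continuous $w:P\to E$ such that
\[
 g(w(p))+r_{\mu(p)}(w(p)-z(p))<\eps(p),\qquad\forall p\in P.
\]
\end{lemma}

\begin{proof}
The sets $U_a=\{p\in P\;|\;r_{\mu(p)}(a-z(p))<\eps(p)\}$, $a\in T$, are
open, and they cover $P$ by~\eqref{eq:qd}. Take a partition of unity
$(\lambda_a)_{a\in T}$ with $\lambda_a=0$ outside $U_a$, and put
$w(p)=\sum_a\lambda_a(p)\,a$. This map is continuous. Since~\eqref{eq:cvx}
is convex and $g$ vanishes on $T$,
\[
 g(w(p))+r_{\mu(p)}(w(p)-z(p))
 \leq\sum_a\lambda_a(p)\,r_{\mu(p)}(a-z(p))<\eps(p).\qedhere
\]
\end{proof}

To return to $T$ we apply the lemma repeatedly, each time translating to the
map just obtained. When $P$ is a single point, the result is the restricted
Br\o ndsted--Rockafellar property of~\cite{MS08}. Combining partitions of
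unity with successive approximation goes back to Michael~\cite{Mic}, and it
also underlies the parametric variational principles of Georgiev~\cite{Geo}
and Vesel\'y~\cite{Ves}. The advantage of~\eqref{eq:cvx} is that it controls
the components in $X$ and in $X^*$ together, in norm. For this reason no
smoothness of $X$ is needed.

\begin{theorem}
\label{th:br}
Let $T$ be maximal monotone of type NI and $P$ a metrizable space. Let
$z=(x,x^*):P\to E$, $\eps:P\to[0,\infty)$ and
$\alpha,\beta:P\to(0,\infty)$ be continuous, with
\[
 g(z(p))\leq\eps(p)<\alpha(p)\beta(p),\qquad\forall p\in P.
\]
Then there is a continuous $w=(y,y^*):P\to T$ such that
\[
 \norm{y(p)-x(p)}<\alpha(p),\qquad\norm{y^*(p)-x^*(p)}<\beta(p),
 \qquad\forall p\in P.
\]
\end{theorem}

\begin{proof}
Consider the positive continuous functions
\[
 \mu=\beta/\alpha,\qquad s=\big(\sqrt{\alpha\beta}-\sqrt\eps\big)/6,\qquad
 s_n=2^{-n}s.
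\]
Starting from $z_0=z$, Lemma~\ref{lm:sel} gives continuous maps
$z_n:P\to E$ such that, at every point of $P$,
\[
 g(z_n)+r_\mu(z_n-z_{n-1})<s_n^2,\qquad n\geq1.
\]
In particular $g(z_n)<s_n^2$. By item~2 of Proposition~\ref{pr:est},
\[
 |z_1-z_0|_\mu\leq\sqrt\eps+4s_1,\qquad
 |z_n-z_{n-1}|_\mu\leq s_{n-1}+4s_n\quad(n\geq2).
\]
The functions $s$, $\mu$ and $1/\mu$ are locally bounded and $E$ is
complete. So $(z_n)$ converges locally uniformly to a continuous map $w$.
Lower semicontinuity of $g$ gives $g(w)=0$, that is, $w(P)\subset T$. Adding
the estimates above,
\[
 |w-z|_\mu\leq\sqrt\eps+5s<\sqrt{\alpha\beta}.
\]
As $\mu=\beta/\alpha$, this means that $\norm{y-x}<\alpha$ and
$\norm{y^*-x^*}<\beta$.
\end{proof}

We can now solve the inclusions of Theorem~\ref{th:ms} continuously in all
the data.

\begin{theorem}
\label{th:res}
For a closed monotone operator $T:X\tos X^*$, the following are equivalent:
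\begin{enumerate}
\item $T$ is maximal monotone of type NI;
\item there is a continuous map $\rho:E\times(0,\infty)\to T$ such that
$r(\rho(z,\eps)-z)\leq\eps$ for all $z\in E$, $\eps>0$.
\end{enumerate}
Every such map satisfies
\begin{equation}
\label{eq:rho}
 \norm{\rho(z,\eps)-z}\leq(1+\sqrt2)\,d(z)+\sqrt{2\eps}.
\end{equation}
\end{theorem}

\begin{proof}
Assume item 2, and let $(y,y^*)=\rho((x_0,x_0^*),\eps)$. Then
$x_0^*-y^*\in J_\eps(y-x_0)$, so $x_0^*\in R(T(\cdot+x_0)+J_\eps)$.
Theorem~\ref{th:ms} gives item~1.

Assume item 1. On $P=E\times(0,\infty)$ define
\[
 s=s(z,\eps)=\min\Big\{1,\frac{\eps}{18\,d(z)+22}\Big\}.
\]
Lemma~\ref{lm:sel} gives a continuous $w:P\to E$ with $g(w)+r(w-z)<s^2$. By
item~3 of Proposition~\ref{pr:est}, $\norm{w-z}\leq3d(z)+2$. Since
$g(w)\leq s^2$, Theorem~\ref{th:br} with $\alpha=\beta=2s$ gives a
continuous $\rho:P\to T$ with $\norm{\rho-w}\leq3s$. By~\eqref{eq:lip},
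\[
 r(\rho-z)\leq s^2+3s\big(6d(z)+4+3s\big)\leq s\,(18\,d(z)+22)\leq\eps.
\]
This proves item~2. Estimate~\eqref{eq:rho} is item~3 of
Proposition~\ref{pr:est}.
\end{proof}

In the next theorem the convexity of the two closures is well known; the
proof yields it at no extra cost.

\begin{theorem}
\label{th:ar}
Let $T:X\tos X^*$ be maximal monotone of type NI.
\begin{enumerate}
\item There is a continuous retraction $Q:E\to T$ with
$\norm{Q(z)-z}\leq3\,d(z)$ for all $z\in E$.
\item Let $A$ be $D(T)$ or $R(T)$. Then $\overline A$ is convex, and there
is a continuous $H:\overline A\times[0,1]\to\overline A$ such that
$\norm{H(\xi,t)-\xi}\leq t$ for all $(\xi,t)$, and $H(\xi,t)\in A$ whenever
$t>0$.
\item $T$, $D(T)$ and $R(T)$ are ARs. In particular they are contractible,
arcwise connected and locally arcwise connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Q(z)=z$ on $T$ and $Q(z)=\rho(z,d(z)^2/8)$ on the open set
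$E\setminus T$. By~\eqref{eq:rho},
$\norm{Q(z)-z}\leq(\frac32+\sqrt2)\,d(z)\leq3d(z)$. This inequality also
gives continuity at the points of $T$, and item~1 follows.

We prove item 2 for $A=R(T)$; for $D(T)$, exchange the two components. Let
$K$ be the closed convex hull of $R(T)$ and $P=K\times(0,1]$. The open sets
\[
 U_a=\{(\xi,t)\in P\;|\;\norm{v^*-\xi}<t/2\},\qquad a=(v,v^*)\in\conv T,
\]
cover $P$. Take a partition of unity $(\lambda_a)$ with $\lambda_a=0$
outside $U_a$, and define
\[
 z(p)=(x(p),x^*(p))=\sum_a\lambda_a(p)\,a,\qquad
 \eps(p)=\sum_a\lambda_a(p)\varphi_T(a)-\pi(z(p)).
\]
The convex function $\varphi_T$ is finite on $\conv T$. Hence $\eps$ is
finite and continuous, and $0\leq g(z)\leq\eps$. Also
$\norm{x^*(\xi,t)-\xi}<t/2$. Apply Theorem~\ref{th:br} with $\beta=t/2$ and
$\alpha=(\eps+1)/\beta$. We obtain a continuous $y^*:P\to R(T)$ with
$\norm{y^*(\xi,t)-\xi}<t$. Thus $K=\overline{R(T)}$, and it suffices to put
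$H(\xi,t)=y^*(\xi,t)$ for $t>0$ and $H(\xi,0)=\xi$.

Item 3 holds because $T$ is a retract of $E$, while $D(T)$ and $R(T)$ are
homotopy dense in convex sets.
\end{proof}

The map $\rho$ also determines when the topological conclusion of Minty's
theorem holds. The only obstruction is the size of the graph. The proof is
given in Appendix~\ref{ap:a}.

\begin{theorem}
\label{th:homeo}
Let $T:X\tos X^*$ be maximal monotone of type NI. Then
\[
 \dens X\leq\dens T\leq\dens X^*,
\]
and $T$ is homeomorphic to $X$ if and only if $\dens T=\dens X$.
\end{theorem}

\begin{corollary}
\label{cr:homeo}
The following conditions on $X$ are equivalent:
\begin{description}
\item[a] $\dens X^*=\dens X$;
\item[b] every maximal monotone $T:X\tos X^*$ of type NI is homeomorphic
to~$X$;
\item[c] the graph of $J$ is homeomorphic to $X$.
\end{description}
\end{corollary}

\begin{proof}
Theorem~\ref{th:homeo} shows that {\bf a} implies {\bf b}. As $J$ is a
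subdifferential, {\bf b} implies {\bf c}. By the Bishop--Phelps theorem
$R(J)$ is dense in $X^*$, so {\bf c} implies {\bf a}.
\end{proof}

Condition {\bf a} holds in every Asplund space, for example in $c_0$. If $C$
is the unit ball of $\ell_1$, then $N_C$ is non-separable but is separable
near $(0,0)$. So this AR is homeomorphic to no normed space.

The retraction $Q$ cannot in general be uniformly continuous. Indeed, let
$Y$ be an uncomplemented closed subspace of a reflexive space $X$, and
$T=N_Y=Y\times Y^\perp$. A uniformly continuous $Q$ would give a uniformly
continuous retraction of $X$ onto $Y$, which is excluded by a theorem of
Lindenstrauss~\cite{Lin}.

Finally, type NI cannot be omitted. The example below uses triangular
operators of the kind studied in~\cite{BuSv,BBWY}. Related pathologies occur
in the recent counterexamples to the sum conjecture~\cite{Yang,Bot}, and we
claim no novelty for the method.

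\begin{proposition}
\label{pr:ex}
There is a maximal monotone operator on $c_0$ whose graph and range are
disconnected.
\end{proposition}

\begin{proof}
Let $I=\{(j,k)\;|\;j\geq0,\ k\geq1\}$, $X=c_0(I)$ and $X^*=\ell_1(I)$. Put
$\theta_0=1$ and $\theta_j=-1$ for $j\geq1$. For $a\in X^*$ define
\[
 (La)_{jk}=\theta_j\Big(a_{jk}+2\sum_{l>k}a_{jl}\Big),\qquad
 s_j(a)=\sum_ka_{jk},\qquad s(a)=(s_j(a))_{j\geq1}\in\ell_1.
\]
The map $L$ is bounded into $\ell_\infty(I)$ and preserves finiteness of
supports, so it takes values in $X$. Moreover,
\begin{equation}
\label{eq:L}
 \inner{La}{b}+\inner{Lb}{a}=2\sum_{j\geq0}\theta_js_j(a)s_j(b),\qquad
 \inner{La}{a}=s_0(a)^2-\norm{s(a)}_2^2.
\end{equation}
Define $\gamma:\R\to\ell_2$ by
$\gamma_j(t)=(2j)^{-1}\max\{0,1-j^{1/4}|t|\}$, $j\geq1$. This curve is
$1$-Lipschitz, because $\sum_jj^{-3/2}\leq4$. By~\eqref{eq:L},
\[
 T=\{(La,a)\;|\;a\in X^*,\ s(a)=\gamma(s_0(a))\}
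\]
is monotone. Since $\gamma(t)\in\ell_1$ exactly when $t\neq0$, we have
$s_0(R(T))=\R\setminus\{0\}$. So $R(T)$ and $T$ are disconnected.

To prove maximality, suppose that $T\cup\{(x,b)\}$ is monotone. Fix
$a\in R(T)$, and let $c\in X^*$ satisfy $s_j(c)=0$ for all $j\geq0$. Then
$a+\lambda c\in R(T)$ for every $\lambda\in\R$, and~\eqref{eq:L} gives
\[
 0\leq\inner{x-L(a+\lambda c)}{b-a-\lambda c}
 =\inner{x-La}{b-a}-\lambda\inner{x-Lb}{c}.
\]
Hence $\inner{x-Lb}{c}=0$ for all such $c$, so $(x-Lb)_{jk}$ does not depend
on $k$. As $x-Lb\in c_0(I)$, we get $x=Lb$. Monotonicity now says that
$\norm{s(b)-\gamma(t)}_2\leq|s_0(b)-t|$ for all $t\neq0$. Letting
$t\to s_0(b)$ shows that $(x,b)\in T$.
\end{proof}

\section{Numerical ranges and support functionals in non-reflexive Banach
spaces}
\label{sec:nr}

For a non-empty closed convex set $C\subset X$, let
\[
 \Pi_C=\{(x,x^*)\in C\times S_{X^*}\;|\;\inner{x}{x^*}=\sigma_C(x^*)\}.
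\]
Its projection on $X^*$ is $\Sigma(C)$. When $C$ is the closed unit ball,
$\Pi_C=\Pi(X)$.

\begin{theorem}
\label{th:pi}
If $C$ is non-empty, bounded, closed and convex, then $\Pi_C$ is a strong
deformation retract of $C\times S_{X^*}$. Consequently $\Pi_C$ is an ANR
with the homotopy type of $S_{X^*}$. It is arcwise connected if
$\dim X\geq2$, and it is an AR if $\dim X=\infty$.
\end{theorem}

\begin{proof}
Since $C$ is bounded, $\eps(x,x^*)=\sigma_C(x^*)-\inner{x}{x^*}$ is a
continuous non-negative function on $C\times S_{X^*}$. Its zero set is
$\Pi_C$. On $P=(C\times S_{X^*})\setminus\Pi_C$ put
\[
 \beta=\min\{1/2,\sqrt\eps\},\qquad\alpha=2\eps/\beta.
\]
By~\eqref{eq:gapC}, Theorem~\ref{th:br} applies to $T=N_C$ and the inclusion
of $P$ in $E$. It gives a continuous map $(x,x^*)\mapsto(y,y^*)\in N_C$ on
$P$ with $\norm{y-x}<\alpha$ and $\norm{y^*-x^*}<\beta$. Extend it by the
identity on $\Pi_C$. The extension is continuous, because $\alpha$ and
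$\beta$ tend to $0$ with $\eps$.

As $\norm{y^*-x^*}\leq1/2$, the formula
\[
 G_t(x,x^*)=\left((1-t)x+ty,\
 \frac{(1-t)x^*+ty^*}{\norm{(1-t)x^*+ty^*}}\right),\qquad0\leq t\leq1,
\]
defines a homotopy in $C\times S_{X^*}$. Here $G_0$ is the identity, every
$G_t$ fixes the points of $\Pi_C$, and $G_1$ takes values in $\Pi_C$. The
other assertions follow, since $C$ is convex and $S_{X^*}$ is an ANR, being
a retract of $X^*\setminus\{0\}$.
\end{proof}

\begin{corollary}
\label{cr:nr}
Let $X$ be a complex Banach space, or a real Banach space of dimension at
least two. Then $\Pi(X)$ is arcwise connected and locally arcwise connected
in the norm$\times$norm topology, and it is contractible if $\dim X=\infty$.
For every continuous $A:S_X\to X$, the numerical range $V(A)$ is arcwise
connected.
\end{corollary}

\begin{proof}
In the real case, apply Theorem~\ref{th:pi} to the closed unit ball. In the
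complex case, $x^*\mapsto\operatorname{Re}x^*$ is an isometry of $X^*$ onto
the dual of the underlying real space $X_\R$, and it identifies $\Pi(X)$
with $\Pi(X_\R)$. In both cases $V(A)$ is the image of $\Pi(X)$ under the
continuous map $(x,x^*)\mapsto\inner{Ax}{x^*}$.
\end{proof}

Completeness was used in Theorem~\ref{th:br}. We make no claim about
incomplete normed spaces, where the connectedness theorem of~\cite{BCS}
still applies.

For support functionals, $C$ need not be bounded.

\begin{theorem}
\label{th:sf}
Let $C\neq X$ be non-empty, closed and convex, and let $K$ be the closure of
$\{x^*\in X^*\;|\;\sigma_C(x^*)<\infty\}$.
\begin{enumerate}
\item $\Sigma(C)$ is an ANR, and it is homotopy dense in $K\cap S_{X^*}$.
\item $\Sigma(C)$ is arcwise connected, unless
$C=\{x\;|\;a\leq\inner{x}{x^*}\leq b\}$ for some $x^*\in S_{X^*}$ and real
numbers $a\leq b$.
\item If $C$ is bounded and $\dim X=\infty$, then $\Sigma(C)$ is an AR. In
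particular, the norm-attaining functionals of norm one form a contractible
set.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $K$ is a convex cone, and $K\neq\{0\}$ by the separation theorem. It
contains the cone $R(N_C)$. By~\eqref{eq:gapC} and Theorem~\ref{th:br}, with
$P$ a point and $\beta$ arbitrarily small, $K=\overline{R(N_C)}$. Take $H$
from Theorem~\ref{th:ar} for $A=R(N_C)$. The homotopy
\[
 (x^*,t)\mapsto H(x^*,t/2)/\norm{H(x^*,t/2)}
\]
shows that $\Sigma(C)=R(N_C)\cap S_{X^*}$ is homotopy dense in
$K\cap S_{X^*}$. The latter set is a retract of $K\setminus\{0\}$, hence an
ANR. This proves item~1. Item~3 follows, as $K=X^*$ for bounded $C$.

Two points of $K\cap S_{X^*}$ which are not antipodal are joined by a
normalized segment. Two antipodal points are joined through a third one,
unless $K$ is a line $\R x^*$ with $\norm{x^*}=1$. So, outside this case,
item~1 shows that $\Sigma(C)$ is arcwise connected. If $K=\R x^*$, then the
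dense subcone $R(N_C)$ contains $\pm x^*$, and the separation theorem gives
$C=\{x\;|\;-\sigma_C(-x^*)\leq\inner{x}{x^*}\leq\sigma_C(x^*)\}$.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{th:homeo}}
\label{ap:a}

Let $T$ be maximal monotone of type NI, and let $\rho$ be as in
Theorem~\ref{th:res}. To check Toru\'nczyk's conditions, we shift a point of
$T$ in a direction $(0,e^*)$ and bring it back with $\rho$. The next lemma
says that either the shift is almost preserved, or $e^*$ detects a
displacement in $X$.

\begin{lemma}
\label{lm:push}
Let $z=(x,x^*)\in T$, $e^*\in S_{X^*}$, $u=(0,e^*)$, $\delta>0$ and
$0<c\leq1$. Then $w=(y,y^*)=\rho(z+\delta u,c\delta^2/2)$ satisfies
\begin{align}
 \norm{w-z}&\leq5\delta,\label{eq:p1}\\
 \norm{w-z-\delta u}^2&\leq2\delta\inner{y-x}{e^*}+c\delta^2.\label{eq:p2}
\end{align}
\end{lemma}

\begin{proof}
Since $d(z+\delta u)\leq\delta$, estimate~\eqref{eq:rho} gives
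$\norm{w-z}\leq(3+\sqrt2)\delta\leq5\delta$. By monotonicity,
\[
 \pi(w-z-\delta u)=\pi(w-z)-\delta\inner{y-x}{e^*}
 \geq-\delta\inner{y-x}{e^*}.
\]
Together with $r(w-z-\delta u)\leq c\delta^2/2$, this gives~\eqref{eq:p2}.
\end{proof}

We use two classical results. By the Josefson--Nissenzweig
theorem~\cite{Die}, the dual of an infinite-dimensional Banach space
contains a weak$^*$ null sequence of unit vectors. By the Bartle--Graves
theorem (see~\cite{Mic}), the quotient map of a Banach space by a closed
subspace has a continuous right inverse.

\begin{lemma}
\label{lm:path}
If $\dim X=\infty$, there is a norm continuous $e^*:[1,\infty)\to S_{X^*}$
such that $e^*(t)\to0$ weak$^*$ as $t\to\infty$. For every $\xi\in X^*$,
$\delta>0$ and finite-dimensional subspace $G\subset X^*$,
\[
 \liminf_{t\to\infty}\dist(\xi+\delta e^*(t),G)\geq\delta/2.
\]
\end{lemma}

\begin{proof}
Take a weak$^*$ null sequence $(e_k^*)$ in $S_{X^*}$. Changing signs
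successively, we may assume that $\norm{e_k^*+e_{k+1}^*}\geq1$ for all $k$.
For $0\leq s\leq1$,
\[
 \norm{(1-s)e_k^*+se_{k+1}^*}\geq\max\{|1-2s|,\ \tfrac12-|1-2s|\}
 \geq\tfrac14.
\]
Let $e^*(k+s)$ be the normalization of this vector. The resulting path is
continuous and weak$^*$ null at infinity.

Suppose that $t_k\to\infty$, $\eta_k\in G$ and
$\norm{\xi+\delta e^*(t_k)-\eta_k}\leq\theta$. Passing to a subsequence,
$\eta_k\to\eta$. Weak$^*$ lower semicontinuity of the norm gives
$\norm{\xi-\eta}\leq\theta$. Since $\delta\leq\theta+\norm{\xi-\eta_k}$, we
obtain $\delta\leq2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:homeo}]
Recall that $\dens Y\leq\dens Y^*$ for every Banach space $Y$. In particular
$\dens T\leq\dens E=\dens X^*$. Let $Y$ be the closed linear span of $D(T)$.
By maximality, $T+(\{0\}\times Y^\perp)=T$. So $Y$ and $Y^\perp=(X/Y)^*$
have density at most $\dens T$. The same then holds for $X/Y$, and hence for
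$X$.

Homeomorphic spaces have the same density. For the converse, suppose that
$\dens T=\dens X=\kappa$. If $\dim X<\infty$, apply Minty's theorem with a
Euclidean norm. Assume from now on that $\dim X=\infty$. The set $T$ is
closed in $E$, and it is an AR by Theorem~\ref{th:ar}. It remains to verify
the two conditions of Theorem~\ref{th:tor}.

Fix an open cover $\mathcal U$ of $T$ and define
\[
 \delta(z)=\tfrac1{10}\min\Big\{1,\ \sup_{U\in\mathcal U}
 \dist(z,T\setminus U)\Big\},\qquad z\in T,
\]
with $\dist(z,\emptyset)=\infty$. This function is positive and continuous.
If $z,w\in T$ and $\norm{w-z}\leq5\delta(z)$, then $z$ and $w$ lie in a
common member of $\mathcal U$. Moreover, for $z_k,w_k\in T$,
\begin{equation}
\label{eq:no}
 \norm{w_k-z_k}\leq5\delta(z_k)\ \text{ and }\ w_k\to w
 \quad\Longrightarrow\quad\delta(z_k)\not\to0.
\end{equation}
Indeed, otherwise $z_k\to w\in T$, and so $\delta(z_k)\to\delta(w)>0$.

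\medskip\noindent\emph{Condition 1.}
Let $I=[0,1]^n$, let $f_\gamma:I\to T$, $\gamma<\kappa$, be continuous, and
put $c=1/200$. We construct by recursion continuous maps
$\tilde f_\gamma:I\to T$ such that, for all $p,q\in I$ and $\gamma'<\gamma$,
\begin{equation}
\label{eq:sep}
 \norm{\tilde f_\gamma(p)-f_\gamma(p)}\leq5\delta(f_\gamma(p)),\qquad
 \norm{\tilde f_\gamma(p)-\tilde f_{\gamma'}(q)}\geq c\,\delta(f_\gamma(p)).
\end{equation}
Call a Banach space \emph{small} if it has finite dimension, in case
$\kappa=\aleph_0$, or density less than $\kappa$, in case $\kappa>\aleph_0$.
A small space contains no bounded, uniformly separated set of cardinality
$\kappa$.

At step $\gamma$, let $m=\min_I\delta\circ f_\gamma>0$ and
\[
 K=f_\gamma(I)\cup\bigcup_{\gamma'<\gamma}\tilde f_{\gamma'}(I).
\]
If $\kappa=\aleph_0$, then $K$ is compact; otherwise $\dens K<\kappa$. In
both cases there are small closed subspaces $Y\subset X$ and $Z\subset X^*$
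such that every point of $K$ is within $cm$ of $W=Y\times Z$.

As $X$ is not small, neither is $X/Y$, nor its dual $Y^\perp$. By Riesz's
lemma and recursion, the unit sphere of $Y^\perp$ contains a $3/4$-separated
set of cardinality $\kappa$. If all its points were at distance less than
$1/4$ from $Z$, then $Z$ would contain a bounded $1/4$-separated set of
cardinality $\kappa$. Hence there is $e^*\in Y^\perp$ with $\norm{e^*}=1$
and $\dist(e^*,Z)\geq1/4$. With $u=(0,e^*)$, define
\[
 \tilde f_\gamma(p)=\rho\big(z+\delta(z)u,\ c\,\delta(z)^2/2\big),\qquad
 z=f_\gamma(p).
\]
The first inequality in~\eqref{eq:sep} is~\eqref{eq:p1}.

Suppose that the second one fails at $p$. Write $z=f_\gamma(p)=(x,x^*)$,
$w=\tilde f_\gamma(p)=(y,y^*)$ and $\delta=\delta(z)\geq m$. Then
$\dist(w,W)\leq2c\delta$ and $\dist(z,W)\leq c\delta$, so
$\dist(w-z,W)\leq3c\delta$. Since $e^*\in Y^\perp$, it follows that
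$\inner{y-x}{e^*}\leq3c\delta$. Now~\eqref{eq:p2} gives
$\norm{w-z-\delta u}\leq\sqrt{7c}\,\delta$, and therefore
\[
 \delta/4\leq\dist(\delta u,W)\leq(3c+\sqrt{7c})\,\delta<\delta/4.
\]
This contradiction proves~\eqref{eq:sep}.

If the family $(\tilde f_\gamma(I))$ were not discrete, there would be
$w\in T$, indices $\gamma_k'<\gamma_k$ and points $p_k,q_k\in I$ such that
$\tilde f_{\gamma_k}(p_k)\to w$ and $\tilde f_{\gamma_k'}(q_k)\to w$.
By~\eqref{eq:sep}, $\delta(f_{\gamma_k}(p_k))\to0$, contrary
to~\eqref{eq:no}.

\medskip\noindent\emph{Condition 2.}
Let $e^*(\cdot)$ be the path of Lemma~\ref{lm:path}, and let $F\subset X^*$
be the closed linear span of its values. Since $F$ is separable, it has
finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ with dense union.
Let $b$ be a continuous right inverse of the quotient map $q:X^*\to X^*/F$,
and put $\psi(x^*)=x^*-b(q(x^*))$. Then $\psi:X^*\to F$ is continuous and
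\[
 \psi(x^*+\xi)=\psi(x^*)+\xi,\qquad x^*\in X^*,\ \xi\in F.
\]

Fix $n$. For $z=(x,x^*)\in T$ and $t\geq1$ consider the inequalities
\begin{equation}
\label{eq:far}
 |\inner{x}{e^*(t)}|<\frac1n,\qquad
 \dist\big(\psi(x^*)+\delta(z)e^*(t),F_n\big)>\frac{\delta(z)}3.
\end{equation}
By Lemma~\ref{lm:path}, for each $a\in T$ there is $t_a\geq n$ such that
they hold at $z=a$ for all $t\geq t_a$, even with the right-hand sides
replaced by $1/(2n)$ and $2\delta(a)/5$. As functions of $z$, the left-hand
sides form an equicontinuous family indexed by $t$. So~\eqref{eq:far} holds
for all $t\geq t_a$ and all $z$ in an open neighborhood $U_a$ of $a$ in $T$.

Take a partition of unity $(\lambda_a)$ with $\lambda_a=0$ outside $U_a$,
and put $\tau_n=\sum_a\lambda_at_a$. Then $\tau_n:T\to[n,\infty)$ is
continuous. For each $z$ there is an $a$ with $z\in U_a$ and
$\tau_n(z)\geq t_a$. Thus~\eqref{eq:far} holds with $t=\tau_n(z)$. Define
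\[
 f_n(z)=\rho\Big(z+\delta(z)\big(0,e^*(\tau_n(z))\big),\
 \frac{\delta(z)^2}{2n}\Big),\qquad z\in T.
\]
These maps are continuous, and they are $\mathcal U$-close to the identity
by~\eqref{eq:p1}.

Suppose that their images do not form a locally finite family. Then there
are $n_k\to\infty$ and $z_k=(x_k,x_k^*)\in T$ such that
\[
 w_k=(y_k,y_k^*)=f_{n_k}(z_k)\to w=(y,y^*).
\]
Write $\delta_k=\delta(z_k)\leq1$ and $v_k^*=e^*(\tau_{n_k}(z_k))$. The unit
vectors $v_k^*$ are weak$^*$ null and $y_k\to y$ in norm, so
$\inner{y_k}{v_k^*}\to0$. By~\eqref{eq:far}, also $\inner{x_k}{v_k^*}\to0$.
Hence~\eqref{eq:p2}, with $c=1/n_k$, shows that
$x_k^*+\delta_kv_k^*\to y^*$ in norm. Consequently
\[
 \psi(x_k^*)+\delta_kv_k^*=\psi(x_k^*+\delta_kv_k^*)\to\psi(y^*)\in F.
\]
Since $\dist(\psi(y^*),F_{n_k})\to0$, the second inequality
in~\eqref{eq:far} forces $\delta_k\to0$. This contradicts~\eqref{eq:no}.

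\medskip
By Theorem~\ref{th:tor}, both $T$ and $X$ are homeomorphic to
$\ell_2(\kappa)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BZ} T. Banakh and I. Zarichnyy. Topological groups and convex sets
homeomorphic to non-separable Hilbert spaces. \emph{Cent. Eur. J. Math.},
6:77--86, 2008.

\bibitem{BBWY} H. H. Bauschke, J. M. Borwein, X. Wang, and L. Yao.
Construction of pathological maximally monotone operators on non-reflexive
Banach spaces. \emph{Set-Valued Var. Anal.}, 20:387--415, 2012.

\bibitem{BCS} F. F. Bonsall, B. E. Cain, and H. Schneider. The numerical
range of a continuous mapping of a normed space. \emph{Aequationes Math.},
2:86--93, 1968.

\bibitem{BD} F. F. Bonsall and J. Duncan. \emph{Numerical Ranges of
Operators on Normed Spaces and of Elements of Normed Algebras}, and
\emph{Numerical Ranges II}. Cambridge University Press, 1971 and 1973.

\bibitem{Bot} R. I. Bo\c t. Failure of Rockafellar's sum conjecture via an
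explicit non-(FPV) operator. arXiv:2609.13906, 2026.

\bibitem{BuSv} O. Bueno and B. F. Svaiter. A non-type (D) operator in $c_0$.
\emph{Math. Program.}, 139:81--88, 2013.

\bibitem{BS} R. S. Burachik and B. F. Svaiter. $\eps$-enlargements of
maximal monotone operators in Banach spaces. \emph{Set-Valued Anal.},
7:117--132, 1999.

\bibitem{DB} C. A. De Bernardi. Higher connectedness properties of support
points and functionals of convex sets. \emph{Canad. J. Math.},
65:1236--1254, 2013.

\bibitem{DBV} C. A. De Bernardi and L. Vesel\'y. On support points and
support functionals of convex sets. \emph{Israel J. Math.}, 171:15--27,
2009.

\bibitem{Die} J. Diestel. \emph{Sequences and Series in Banach Spaces}.
Springer, 1984.

\bibitem{Fitz} S. Fitzpatrick. Representing monotone operators by convex
functions. \emph{Proc. Centre Math. Anal. Austral. Nat. Univ.}, 20:59--65,
1988.

\bibitem{Geo} P. G. Georgiev. Parametric Borwein--Preiss variational
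principle and applications. \emph{Proc. Amer. Math. Soc.}, 133:3211--3225,
2005.

\bibitem{Gos} J.-P. Gossez. Op\'erateurs monotones non lin\'eaires dans les
espaces de Banach non r\'eflexifs. \emph{J. Math. Anal. Appl.},
34:371--395, 1971.

\bibitem{Lin} J. Lindenstrauss. On nonlinear projections in Banach spaces.
\emph{Michigan Math. J.}, 11:263--287, 1964.

\bibitem{Luna} G. Luna. Connectedness properties of support points of convex
sets. \emph{Rocky Mountain J. Math.}, 16(1), 1986.

\bibitem{MS08} M. Marques Alves and B. F. Svaiter. Br\o ndsted--Rockafellar
property and maximality of monotone operators representable by convex
functions in non-reflexive Banach spaces. \emph{J. Convex Anal.},
15:693--706, 2008.

\bibitem{MS10} M. Marques Alves and B. F. Svaiter. On Gossez type (D)
maximal monotone operators. \emph{J. Convex Anal.}, 17:1077--1088, 2010.

\bibitem{MS} M. Marques Alves and B. F. Svaiter. On the surjectivity
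properties of perturbations of maximal monotone operators in non-reflexive
Banach spaces. \emph{J. Convex Anal.}, 18:209--226, 2011. Statements are
numbered as in the arXiv preprint of May 2008.

\bibitem{Mic} E. Michael. Continuous selections. I. \emph{Ann. of Math.},
63:361--382, 1956.

\bibitem{Min} G. J. Minty. Monotone (nonlinear) operators in Hilbert space.
\emph{Duke Math. J.}, 29:341--346, 1962.

\bibitem{Phe} R. R. Phelps. Some topological properties of support points of
convex sets. \emph{Israel J. Math.}, 13:327--336, 1972.

\bibitem{Roc2} R. T. Rockafellar. On the maximal monotonicity of
subdifferential mappings. \emph{Pacific J. Math.}, 33:209--216, 1970.

\bibitem{Roc} R. T. Rockafellar. On the maximality of sums of nonlinear
monotone operators. \emph{Trans. Amer. Math. Soc.}, 149:75--88, 1970.

\bibitem{Sak} K. Sakai. \emph{Geometric Aspects of General Topology}.
Springer, 2013.

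\bibitem{Sim96} S. Simons. The range of a monotone operator.
\emph{J. Math. Anal. Appl.}, 199:176--201, 1996.

\bibitem{Sim18} S. Simons. Quasidense monotone multifunctions.
\emph{Set-Valued Var. Anal.}, 26:5--26, 2018.

\bibitem{Tor} H. Toru\'nczyk. Characterizing Hilbert space topology.
\emph{Fund. Math.}, 111:247--262, 1981. Correction in \emph{Fund. Math.},
125:89--93, 1985.

\bibitem{Ves} L. Vesel\'y. A parametric smooth variational principle and
support properties of convex sets and functions. \emph{J. Math. Anal.
Appl.}, 350:550--561, 2009.

\bibitem{Yang} W. Yang. Nonmaximal sums of maximally monotone operators
under Rockafellar's constraint qualification. arXiv:2609.10487, 2026.

\end{thebibliography}

\end{document}
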